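\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\vep}{\varepsilon}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Random walks on surface groups in polynomial time]{Spectral radii and Lyapunov exponents of random walks on surface groups in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{60B15, 37H15, 20F67, 68Q25}
\keywords{Spectral radius, surface group, Lyapunov exponent, kernel expansion}

\begin{abstract}
Let $\mu$ be a finitely supported probability measure with rational weights on a cocompact Fuchsian group. When $\mu$ is symmetric and generates the group, we enclose the spectral radius of the random walk between the values of two explicit semidefinite programs. Their matrices have size $O(M)$ and their values differ by $O(e^{-cM})$. Hence $n$ certified digits of the spectral radius can be computed in time polynomial in $n$. This covers simple random walk on the genus two surface group, for which the best bounds we know determine three digits. Without symmetry, we compute the return probabilities exactly in polynomial time. For non-elementary walks with algebraic matrix entries, we also compute the Lyapunov exponent in time polynomial in the number of digits.
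\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preliminaries and main results}

This article concerns two constants attached to a random walk on a surface group: the spectral radius and the Lyapunov exponent. We describe both through a finite set of states and explicit matrices, and show that the matrices can be truncated with an exponentially small error. Either constant can then be computed to within $\vep$ at a cost polynomial in $\log(1/\vep)$.

Let $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ be a cocompact Fuchsian group, such as the fundamental group of a closed orientable surface of genus at least two. Let $\mu$ be a finitely supported probability measure on $\Gamma$ with rational weights. The random walk is $Z_N=g_1\cdots g_N$, where the $g_k$ are independent with law $\mu$. Its \emph{spectral radius} is
\[
\rho=\limsup_{N\to\infty}\mu^{*N}(e)^{1/N}.
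\]
For symmetric $\mu$, Kesten \cite{Ke59} showed that $\rho$ is the norm of convolution by $\mu$ on $\ell^2(\Gamma)$.

On free groups this number is well understood. Kesten found it for simple random walk. For finitely supported walks the Green function is algebraic \cite{La93}, and the norm is given by a finite-dimensional variational formula \cite{Le99}. For surface groups, its determination has remained open even for simple random walk in genus two. Estimates were obtained by Bartholdi--Cantat--Ceccherini-Silberstein--de la Harpe \cite{BCCH97}, \.Zuk \cite{Z97}, Nagnibeda \cite{N99}, Bartholdi \cite{B04} and Gou\"ezel \cite{G15}. The best rigorous bounds we know for that walk are
\begin{equation}\label{eq:known}
0.662772\;\le\;\rho\;\le\;0.662816,
\end{equation}
the lower one due to Gou\"ezel and the upper one to Nagnibeda. Both use Cannon's finite set of cone types \cite{C84}. They can be refined by recording more of the past of a geodesic, but the number of types then grows exponentially. To our knowledge, no algorithm was known whose cost is subexponential in the number of digits.

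Recently Alibabaei \cite{A26,A26-2} obtained polynomial-time algorithms for a different constant, the Lyapunov exponent of uniformly hyperbolic Markovian matrix products. He lifts the system to finitely many \emph{branch states}, attaches an infinite matrix to each state by \emph{kernel expansion}, and truncates these matrices. The purpose of this paper is to carry that scheme over to surface groups. Here the walk can pass between two branches at arbitrarily large depth, so the transitions between states become infinite matrices as well. Their index sets, however, grow only linearly with the depth.

\begin{theorem}\label{thm:enclosure}
Suppose that $\mu$ is symmetric and that its support generates $\Gamma$. For every large integer $M$ there are two explicit semidefinite programs with rational data, $O(M^2)$ variables and matrices of size $O(M)$, whose optimal values satisfy
\[
t_M^-\le\rho\le t_M^+,\qquad t_M^+-t_M^-\le Ce^{-cM}.
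\]
Here $C,c>0$ do not depend on $M$.
\end{theorem}

Because the bounds are two-sided, one can use them without knowing $C$ and $c$.

\begin{theorem}\label{thm:radius}
For each $\Gamma$ there is an algorithm which, given $\mu$ as in Theorem \ref{thm:enclosure} and $\vep=2^{-n}$, returns a rational interval of length at most $\vep$ containing $\rho$. It uses $O\big((\log(1/\vep))^{A}\big)$ bit operations, where $A$ is an absolute constant.
\end{theorem}

The same states give an exact result, which needs no symmetry.

\begin{theorem}\label{thm:return}
The rational number $\mu^{*N}(e)$ can be computed in a number of bit operations polynomial in $N$.
\end{theorem}

The second constant is the \emph{Lyapunov exponent}
\[
\lambda=\lim_{N\to\infty}\frac1N\,\mathbb E\log\|Z_N\|,
\]
which is half the rate of escape in the hyperbolic plane. Peres \cite{P92} asked for effective algorithms for Lyapunov exponents. For walks on triangle groups, rigorous numerical bounds were given by Pollicott--Vytnova \cite{PV23}. The algorithm of \cite{A26-2} reaches some independent products in free groups, because their harmonic measure is Markovian \cite{M05}. No such finite description is available for surface groups, which are mentioned in \cite{A26-2} as a subject for future work. Nor does the harmonic measure have a density, by the recent theorems of B\'enard \cite{Be26} and Kosenko--Tiozzo \cite{KT26}.

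\begin{theorem}\label{thm:lyapunov}
Suppose that the matrices in $\Gamma$ have algebraic entries, and that the support of $\mu$ generates a non-elementary subgroup. Then $\lambda$ can be computed to within $\vep$ in a number of bit operations polynomial in $\log(1/\vep)$.
\end{theorem}

Implied constants depend on $\Gamma$ and $\mu$ throughout. The algorithm in Theorem \ref{thm:lyapunov} uses finitely many such constants, which we do not estimate. Our results settle the computational question only. They give no closed formula and do not decide whether $\rho$ is algebraic. We have not implemented the algorithms, and we claim no new digits in \eqref{eq:known}.

\subsection{Roadmap of the paper}

Section \ref{sec:prep} transfers the walk to the reflection group of a right-angled pentagon. It also states the Green function estimates of Gou\"ezel--Lalley \cite{GL13} and Gou\"ezel \cite{G14}, which are the main outside input.

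In Section \ref{sec:enclosure} we split the group recursively into regions of finitely many types. This is a variant of the splitting of the pentagrid by Margenstern--Morita \cite{MM01}. We then modify the edges that join two regions far from the point where the regions separate. Deleting these edges gives a lower bound for $\rho$. Replacing them by weighted loops gives an upper bound, through the elementary inequality that also underlies \cite{N99}. Each bound is certified by finitely many matrix inequalities.

Section \ref{sec:evaluation} proves that both bounds converge exponentially, which gives Theorems \ref{thm:enclosure} and \ref{thm:radius}. Section \ref{sec:lyapunov} combines the regions with kernel expansion and proves Theorems \ref{thm:return} and \ref{thm:lyapunov}. The Appendix contains the reduction to the pentagon group.

Eliminating the interior of a region in favour of its boundary is the classical method of nested dissection \cite{Ge73}. The short boundaries of hyperbolic regions have been exploited before, for corner transfer matrices \cite{UKGN07} and for dynamic programming \cite{Ko21}.

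\subsection{Example 1}

Consider simple random walk on the pentagon group itself, with generators $s_1,\dots,s_5$. There are eight branch states. Each is a set $D$ of forbidden letters, and reading $j\notin D$ leads to the state $D_j$ in the following table, where $145$ stands for $\{1,4,5\}$.
\[
\begin{array}{c|ccccc}
D&j=1&j=2&j=3&j=4&j=5\\ \hline
\varnothing&1&12&23&34&145\\
1&&12&23&34&145\\
12&&&23&34&145\\
23&12&&&34&145\\
34&1&123&&&145\\
123&&&&34&145\\
234&12&&&&145\\
145&&12&234&&
\end{array}
\]
The words read from $\varnothing$ form a spanning tree of the Cayley graph. Keep only the edges of this tree, each with weight $1/5$. The resulting operator has norm at most $t$ if there are numbers $X_D$, with $X_\varnothing=0$ and the others positive, such that
\[
X_D\;\le\;t-\frac1{25}\sum_{j\notin D}\frac1{X_{D_j}}\qquad\text{for every }D.
\]
This is the crudest truncation. At level $M$ we also keep every edge whose endpoints lie within $M$ generations of their last common ancestor. The table stays the same, and each $X_D$ becomes a symmetric matrix of size $O(M)$.

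\subsection{Example 2}

In the disc model, let $\mu$ be uniform on the eight matrices
\[
A_k=\begin{pmatrix}1+\sqrt2&\omega^k\sqrt{2+2\sqrt2}\\ \omega^{-k}\sqrt{2+2\sqrt2}&1+\sqrt2\end{pmatrix},
\qquad \omega=e^{\pi\sqrt{-1}/4},\quad 0\le k\le7.
\]
They pair the opposite sides of a regular octagon and generate a surface group of genus two. The Cayley graph is the same as for the standard presentation, so $\rho$ is the number in \eqref{eq:known}. The family is not uniformly hyperbolic, since $A_{k+4}=A_k^{-1}$, and the group is not virtually free. All four theorems apply to it.

\section{Preparation}\label{sec:prep}

The letters $C,c$ denote positive constants that may change from line to line.

\subsection{The pentagon group and periodic walks}

Let $\Pi$ be a regular right-angled hyperbolic pentagon, with sides on the lines $\ell_1,\dots,\ell_5$ in cyclic order. Let $W$ be the group generated by the reflections $s_j$ in these lines. Write $k\sim j$ if $k-j\equiv\pm1\pmod5$. The lines $\ell_k,\ell_j$ are perpendicular if $k\sim j$, and distinct lines are disjoint otherwise.

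Let $|w|$ be the word length and $d(w,w')=|w^{-1}w'|$. The set of \emph{descents} of $w$ is
\[
\Des(w)=\{j:|s_jw|<|w|\}.
\]
We have $j\in\Des(w)$ exactly when $\ell_j$ separates $\Pi$ from $w\Pi$; see \cite{D08}. The metric $d$ is Gromov hyperbolic. We fix an integer $\delta$ such that the Gromov products satisfy
\[
(x|z)_v\ge\min\{(x|y)_v,(y|z)_v\}-\delta .
\]

Given a finite set $I$, put $Y=W\times I$. The group $W$ acts on the first factor from the left. Lengths and distances in $Y$ are those of the first coordinates.

\begin{proposition}\label{prop:reduction}
There are a finite-index subgroup $W_0\subset W$, an injective homomorphism $\tau:W_0\to\Gamma$, and finitely many elements $(\gamma_i)_{i\in I}$ of $\Gamma$, one of which is $\gamma_{i_0}=e$, with the following properties.
\begin{enumerate}
\item The map $\Theta(w,i)=\tau(w)\gamma_i$ is a bijective quasi-isometry $W_0\times I\to\Gamma$.
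\item There is a $W$-invariant stochastic matrix $P$ on $Y$ which vanishes between distinct \emph{sheets} $wW_0\times I$ and satisfies $P(y,y')=\mu(\Theta(y)^{-1}\Theta(y'))$ on $W_0\times I$.
\item There is $r\ge1$ such that $P(y,y')=0$ whenever $d(y,y')>r$.
\end{enumerate}
\end{proposition}

The proof is in the Appendix. Put $o=(e,i_0)$. Each sheet carries a copy of the original walk. There is a constant $K_0$ such that every sheet comes within $K_0$ of every point of $W$. If $\mu$ is symmetric, then so is $P$, and
\[
\rho=\sup_{f\ne0}\frac{\langle f,Pf\rangle}{\|f\|^2}\qquad(f\in\ell^2(Y)).
\]

\subsection{Green functions}

Let $R=1/\rho$ and $G_z(x,y)=\sum_Nz^N\mu^{*N}(x^{-1}y)$. We use the following results, in which $\Gamma$ carries a word metric.

\begin{theorem}[{\cite{GL13,G14}}]\label{thm:green}
Let $\mu$ be symmetric and finitely supported, with support generating $\Gamma$. Then $R>1$, and for every $K$ there are $C,c>0$ such that the following hold.
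\begin{enumerate}
\item[(G1)] $G_R(x,y)\le Ce^{-c\,d(x,y)}$.
\item[(G2)] If $v$ is within $K$ of a geodesic from $x$ to $y$, and $1\le z\le R$, then $G_z(x,y)\le C\,G_z(x,v)G_z(v,y)$.
\item[(G3)] If $d(y,y')\le K$ and $(x|x')_y\ge n$, then
\[
\left|\frac{G_R(x,y')}{G_R(x,y)}\Big/\frac{G_R(x',y')}{G_R(x',y)}-1\right|\le Ce^{-cn}.
\]
\item[(G4)] $\mu^{*2N}(e)R^{2N}N^{3/2}$ converges to a positive limit.
\end{enumerate}
\end{theorem}

Statements (G2) and (G3) are the uniform Ancona inequality and its strong form. A quasi-isometry of hyperbolic spaces sends geodesics close to geodesics, and it distorts Gromov products at most affinely. So (G1)--(G3) also hold for the Green function of $P$ on each sheet, with the metric of $W$. We denote that function by $G_z$ too.

\section{Explicit enclosure of the spectral radius}\label{sec:enclosure}

In this section we construct the two programs and prove that $t_M^-\le\rho\le t_M^+$. Fix an integer $M\ge2r$ and put $m=M-r$.

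\subsection{Branch states}

For $D\subset\{1,\dots,5\}$ and $j\notin D$, define
\begin{gather*}
C_D=\{w\in W:\Des(w)\cap D=\varnothing\},\\
D_j=\{j\}\cup\{k: k\sim j,\text{ and either }k\in D\text{ or }k<j\}.
\end{gather*}
A \emph{branch state} is a set $D$ that can be reached from $\varnothing$ by the moves $D\mapsto D_j$. From now on, $D$ always denotes a branch state.

\begin{lemma}\label{lem:split}
We have $C_D=\{e\}\sqcup\bigsqcup_{j\notin D}s_jC_{D_j}$. The set $s_jC_{D_j}$ consists of the elements of $C_D$ whose least descent is $j$.
\end{lemma}

\begin{proof}
Let $w=s_jw'$. Then $j\in\Des(w)$ if and only if $j\notin\Des(w')$. Assume this holds. If $k\sim j$, then $s_j$ preserves both sides of $\ell_k$, so $k\in\Des(w)$ if and only if $k\in\Des(w')$. If $k\ne j$ and $k\not\sim j$, then the half-planes beyond $\ell_k$ and $\ell_j$ are disjoint, so $k\notin\Des(w)$. Thus
\[
\Des(w)=\{j\}\cup\{k\in\Des(w'):k\sim j\}.
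\]
This set avoids $D$ and has least element $j$ exactly when $j\notin D$ and $w'\in C_{D_j}$.
\end{proof}

Removing the least descent repeatedly writes each $w$ as a geodesic word, its \emph{normal form}. By Lemma \ref{lem:split}, the elements of $C_D$ whose normal form has a given prefix $x$ form a set $xC_{D'}$, if there are any. Here $D'$ is the state reached from $D$ by reading $x$. Normal forms can be computed in polynomial time by commuting and cancelling letters.

Let $\partial C_D$ be the set of points of $C_D$ within distance $r$ of $W\setminus C_D$.

\begin{lemma}\label{lem:boundary}
The set $\partial C_D$ has at most $C$ elements of each length. Those of length at most $M$ can be listed in time polynomial in $M$.
\end{lemma}

\begin{proof}
A path of tiles that leaves $C_D$ crosses a line $\ell_j$ with $j\in D$. The tiles having a side on $\ell_j$ are the $v\Pi$ with $v\in\langle s_{j-1},s_j,s_{j+1}\rangle$, indices taken modulo $5$. This subgroup is the product of a group of order two and an infinite dihedral group, and it has at most four elements of each length. Every point of $\partial C_D$ is within $r$ of one of these subgroups. This gives the bound, and also a list of $O(M)$ candidates to be tested.
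\end{proof}

Put $Y_D=C_D\times I$ and
\[
B_D=\{y\in\partial C_D\times I:|y|<M\},\qquad
V_D=(\{e\}\times I)\sqcup\bigsqcup_{j\notin D}s_jB_{D_j}.
\]
These sets have $O(M)$ elements, and $B_\varnothing=\varnothing$. A point of $s_jC_{D_j}$ that is close to the complement of $C_D$ is also close to the complement of $s_jC_{D_j}$. Hence $B_D\subset V_D$.

\subsection{Deep edges and local forms}

An \emph{edge} is an ordered pair $(y,y')$ with $P(y,y')>0$. Let $y\wedge y'$ be the longest common prefix of the normal forms of the first coordinates.

\begin{definition}
An edge $(y,y')$ is \emph{deep} if $\max\{|y|,|y'|\}-|y\wedge y'|>M$, and \emph{shallow} otherwise. Let $S_D$ be the set of shallow edges with both ends in $Y_D$. Let $E_D$ be the set of edges $(y,y')$ with $y\in Y_D$ such that
\begin{itemize}
\item either $y'\in Y_D$ and the edge is deep,
\item or $y'\notin Y_D$ and $|y|\ge M$.
\end{itemize}
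\end{definition}

In particular, $S_\varnothing$ is the set of all shallow edges and $E_\varnothing$ is the set of all deep edges.

\begin{lemma}\label{lem:local}
We have
\[
S_D=S_D^{\loc}\sqcup\bigsqcup_{j\notin D}s_jS_{D_j},\qquad
E_D=E_D^{\loc}\sqcup\bigsqcup_{j\notin D}s_jE_{D_j}.
\]
Here $S_D^{\loc}$ consists of the edges of $S_D$ with $y\wedge y'=e$, and both ends of these edges lie in $V_D$. Every edge of $E_D^{\loc}$ starts in $V_D$.
\end{lemma}

\begin{proof}
Removing a common first letter does not change whether an edge is deep. This gives the first decomposition. An end $y\in s_jY_{D_j}$ of an edge in $S_D^{\loc}$ has $|y|\le M$, and the other end is outside $s_jY_{D_j}$. So $y\in s_jB_{D_j}$.

Next let $(y,y')\in s_jE_{D_j}$. If $y'\in s_jY_{D_j}$, the edge is deep. Otherwise $|y|\ge M+1$, and either $y'\notin Y_D$, or $y\wedge y'=e$ and the edge is deep. In all cases it belongs to $E_D$.

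Finally, take any other edge of $E_D$. If it starts in $s_jY_{D_j}$, then it ends outside this set and $|y|-1<M$. So $y\in s_jB_{D_j}$.
\end{proof}

For the rest of this section and in Section \ref{sec:evaluation}, assume that $\mu$ is symmetric and that its support generates $\Gamma$.

Let $\mathcal A$ be the set of quadruples $(v,u,i,i')$ such that $|v|=m$, $v\in\partial C_D$ for some $D$, and $P((e,i),(u,i'))>0$. By Lemma \ref{lem:boundary}, $\#\mathcal A\le C$. We call $(v,u,i,i')$ and $(v',u^{-1},i',i)$ \emph{opposite} if
\[
|vuv'^{-1}|\le r+4\delta .
\]
The \emph{label} of an edge from $y=(w,i)$ to $y'=(w',i')$, with $|w|\ge m$, is
\[
\alpha(y,y')=(v,\,w^{-1}w',\,i,\,i'),
\]
where $v$ consists of the last $m$ letters of the normal form of $w$.

\begin{lemma}\label{lem:label}
Every edge of $E_D$ has a label, and this label belongs to $\mathcal A$. A deep edge and its reverse have opposite labels.
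\end{lemma}

\begin{proof}
If $y'\in Y_D$, then $|y|-|y\wedge y'|>M-r=m$. Otherwise $|y|\ge M$. In both cases we can write $w=xv$ with $|v|=m$. The elements of $C_D$ with prefix $x$ form a set $xC_{D'}$ that contains $w$ but not $w'$. Hence $v\in\partial C_{D'}$.

For a deep edge, write also $w'=x'v'$. The Gromov products at $e$ satisfy $(x|w)=|x|$ and $(w'|x')=|x'|$. Since $m\ge r$, we also have $(w|w')\ge\min\{|x|,|x'|\}$. Therefore $(x|x')\ge\min\{|x|,|x'|\}-2\delta$, which gives $d(x,x')\le r+4\delta$. Finally, $x^{-1}x'=vuv'^{-1}$ for $u=w^{-1}w'$.
\end{proof}

Let $t\ge0$, and let $\kappa=(\kappa_\alpha)_{\alpha\in\mathcal A}$ be non-negative. For a finitely supported $f:Y_D\to\mathbb R$, define
\[
q_D(f)=t\|f\|^2-\sum_{S_D}P(y,y')f(y)f(y')-\sum_{E_D}P(y,y')\kappa_{\alpha(y,y')}f(y)^2 .
\]
For $u\in\mathbb R^{V_D}$, define the \emph{local form}
\[
\Lambda_D(u)=t\sum_{i\in I}u(e,i)^2-\sum_{S_D^{\loc}}P(y,y')u(y)u(y')-\sum_{E_D^{\loc}}P(y,y')\kappa_{\alpha(y,y')}u(y)^2 .
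\]
Write $f_j(y)=f(s_jy)$ for $y\in Y_{D_j}$, and similarly $u_j\in\mathbb R^{B_{D_j}}$. Translation by $s_j$ preserves the labels of edges in $E_{D_j}$. So Lemma \ref{lem:local} gives
\begin{equation}\label{eq:recursion}
q_D(f)=\Lambda_D(f|_{V_D})+\sum_{j\notin D}q_{D_j}(f_j).
\end{equation}

\subsection{Matrix inequalities}

For each $D$, let $X_D$ be a real symmetric matrix indexed by $B_D$. Write $X_D[u]=u^\top X_Du$, with $X_\varnothing=0$. Consider the conditions
\begin{equation}\label{eq:lmi}
\Lambda_D(u)+\sum_{j\notin D}X_{D_j}[u_j]-X_D[u|_{B_D}]\;\ge\;0
\qquad\text{for all }D\text{ and all }u\in\mathbb R^{V_D}.
\end{equation}
For each $D$ this says that a matrix of size $O(M)$, affine in $(t,\kappa,X)$, is positive semidefinite.

\begin{proposition}\label{prop:certificate}
Fix $t,\kappa\ge0$. If \eqref{eq:lmi} has a solution, then $q_\varnothing\ge0$. Conversely, if $q_\varnothing\ge0$, then \eqref{eq:lmi} has a solution with $0\le X_D[u]\le(t+1)\|u\|^2$.
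\end{proposition}

\begin{proof}
Suppose that \eqref{eq:lmi} holds. We show that $q_D(f)\ge X_D[f|_{B_D}]$ for all $D$ and all $f$ supported in $\{|y|<k\}$, by induction on $k$. For $k=0$ we have $f=0$. The inductive step consists of applying the hypothesis to each $f_j$ in \eqref{eq:recursion}, and then using \eqref{eq:lmi}. The case $D=\varnothing$ is the first assertion.

Conversely, suppose that $q_\varnothing\ge0$. If $f$ is supported in a single set $s_jY_{D_j}$, then $\Lambda_D(f|_{V_D})\le0$, so $q_{D_j}(f_j)\ge q_D(f)$. Every state is reached from $\varnothing$, and hence $q_D\ge0$ for all $D$. Define
\[
X_D[u]=\inf\{q_D(f): f\text{ finitely supported},\ f|_{B_D}=u\}.
\]
This is the square of a quotient of a Hilbert seminorm, so it is a non-negative quadratic form. Extending $u$ by zero gives $X_D[u]\le(t+1)\|u\|^2$.

Given $u\in\mathbb R^{V_D}$, choose extensions $f_j$ of the $u_j$ that nearly attain these infima. Together with the values $u(e,i)$, they define a function $f$ on $Y_D$ with $f|_{V_D}=u$. Now \eqref{eq:lmi} follows from \eqref{eq:recursion} and $q_D(f)\ge X_D[u|_{B_D}]$.
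\end{proof}

Let $p_*$ be the least positive entry of $P$.

\begin{definition}\label{def:programs}
Both programs minimize $t$ subject to \eqref{eq:lmi}, to $0\le t\le3M+4$, and to the condition that all entries of the $X_D$ have modulus at most $3M+4$.
\begin{itemize}
\item In the \emph{lower program}, $\kappa=0$. Its value is $t_M^-$.
\item In the \emph{upper program}, the $\kappa_\alpha\in[0,3/p_*]$ are variables, and
\[
\begin{pmatrix}\kappa_\alpha&1\\1&\kappa_{\alpha'}\end{pmatrix}\text{ is positive semidefinite whenever }\alpha,\alpha'\text{ are opposite}.
\]
Its value is $t_M^+$.
\end{itemize}
\end{definition}

Both programs are feasible, by Lemma \ref{lem:ball} below.

\begin{proposition}\label{prop:enclosure}
We have $t_M^-\le\rho\le t_M^+$.
\end{proposition}

\begin{proof}
For $\kappa=0$ and $t=\rho$, we have $q_\varnothing(f)\ge\rho\|f\|^2-\langle|f|,P|f|\rangle\ge0$. By Proposition \ref{prop:certificate}, the value $t=\rho$ is feasible for the lower program.

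Now take a feasible point of the upper program. For each deep edge, Lemma \ref{lem:label} gives
\[
2f(y)f(y')\le\kappa_{\alpha(y,y')}f(y)^2+\kappa_{\alpha(y',y)}f(y')^2 .
\]
Summing over the deep edges, we obtain $t\|f\|^2-\langle f,Pf\rangle\ge q_\varnothing(f)\ge0$. Hence $t\ge\rho$.
\end{proof}

\section{Evaluation and polynomial-time convergence}\label{sec:evaluation}

\noindent\textbf{Overview of this section.}
We estimate the two errors separately. For the lower program, we show that an almost optimal test function has little mass near the deep edges. For the upper program, we choose $\kappa$ so that the Green function remains almost superharmonic. We then check that the programs can be solved in polynomial time.

\subsection{The lower program}

\begin{proposition}\label{prop:lower}
We have $t_M^-\ge\rho-Ce^{-cM}$.
\end{proposition}

\begin{proof}
For $1\le z<R$, let $f=G_z(o,\cdot)$, extended by zero outside the sheet of $o$. Then $f\in\ell^2(Y)$ and $zPf=f-\mathbf 1_o$. By symmetry and (G4),
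\[
\|f\|^2=\sum_N(N+1)z^N\mu^{*N}(e)\longrightarrow\infty\qquad(z\uparrow R),
\]
while $f(o)\le G_R(o,o)<\infty$. Therefore
\begin{equation}\label{eq:rayleigh}
\frac{\langle f,Pf\rangle}{\|f\|^2}=\frac1z\Big(1-\frac{f(o)}{\|f\|^2}\Big)\longrightarrow\rho .
\end{equation}

Let $\mathcal Z$ be the set of points in the sheet of $o$ at which a deep edge starts. Write $y\in\mathcal Z$ as $(xv,i)$, where $v$ is the suffix in the label. The point $x$ lies on a geodesic from $e$ to $xv$, at distance $m$ from $xv$. Choose $x^*$ in the sheet of $o$ within $K_0$ of $x$. By (G2) and (G1),
\[
f(y)\le C\,G_z(o,x^*)\,G_z(x^*,y)\le Ce^{-cm}f(x^*).
\]
There are at most $C$ possibilities for $v$, by Lemmas \ref{lem:boundary} and \ref{lem:label}. So each $x^*$ arises from at most $C$ points $y$, and
\[
\sum_{y\in\mathcal Z}f(y)^2\le Ce^{-cM}\|f\|^2
\]
uniformly in $z$.

Let $t$ be feasible for the lower program. Then $q_\varnothing\ge0$ on finitely supported functions, and by continuity on $\ell^2(Y)$. Using $2f(y)f(y')\le f(y)^2+f(y')^2$ on the deep edges, we get
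\[
\langle f,Pf\rangle\le t\|f\|^2+\sum_{y\in\mathcal Z}f(y)^2\le(t+Ce^{-cM})\|f\|^2 .
\]
The claim follows from \eqref{eq:rayleigh}.
\end{proof}

\subsection{The upper program}

\begin{proposition}\label{prop:upper}
We have $t_M^+\le\rho+Ce^{-cM}$.
\end{proposition}

\begin{proof}
Since $t_M^+\le3M+4$, we may assume that $M$ is large. Write $G=G_R$. For $\alpha=(v,u,i,i')\in\mathcal A$, choose $x_\alpha\in W_0\times I$ within $K_0$ of $v^{-1}$, and put
\[
k_\alpha=\frac{G(x_\alpha,(u,i'))}{G(x_\alpha,(e,i))}.
\]
The inequality $G(x,y)\ge G(x,y')RP(y',y)$ shows that $k_\alpha\le1/p_*$.

Let $\alpha'=(v',u^{-1},i',i)$ be opposite to $\alpha$. Translating by $u$, we find
\[
k_{\alpha'}=\frac{G(ux_{\alpha'},(e,i))}{G(ux_{\alpha'},(u,i'))}.
\]
The points $x_\alpha$ and $ux_{\alpha'}$ are within $r+4\delta+2K_0$ of each other, and $|x_\alpha|\ge m-K_0$. Their Gromov product at $e$ is therefore at least $m-C$. By (G3),
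\begin{equation}\label{eq:pair}
k_\alpha k_{\alpha'}=1+O(e^{-cM}).
\end{equation}

On each sheet choose a point $o'$ within $K_0$ of $e$, and set $h=G(o',\cdot)$ there. This defines a positive function on $Y$ with $Ph\le\rho h$. Let $(y,y')$ be a deep edge with label $\alpha$, and write $y=(w,i)$. The point $wx_\alpha$ is in the sheet of $y$ and within $K_0$ of $wv^{-1}$. The latter lies on a geodesic from $e$ to $w$, at distance $m$ from $w$. Thus $(o'|wx_\alpha)_y\ge m-C$, and (G3) gives
\begin{equation}\label{eq:ratio}
k_\alpha=\frac{G(wx_\alpha,y')}{G(wx_\alpha,y)}=\frac{h(y')}{h(y)}\big(1+O(e^{-cM})\big).
\end{equation}

Set $\kappa_\alpha=(1+C_1e^{-cM})k_\alpha$. By \eqref{eq:pair}, a suitable $C_1$ makes $\kappa_\alpha\kappa_{\alpha'}\ge1$ for all opposite labels. For large $M$ we also have $\kappa_\alpha\le3/p_*$.

Let $P^\kappa$ be the symmetric non-negative matrix with $q_\varnothing(f)=t\|f\|^2-\langle f,P^\kappa f\rangle$. It is obtained from $P$ by replacing each deep edge $(y,y')$ with a loop at $y$ of weight $P(y,y')\kappa_{\alpha(y,y')}$. By \eqref{eq:ratio},
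\[
P^\kappa h\le(1+C_2e^{-cM})Ph\le t\,h,\qquad\text{where }t=(1+C_2e^{-cM})\rho .
\]
Now sum the inequality
\[
2f(y)f(y')\le\frac{h(y')}{h(y)}f(y)^2+\frac{h(y)}{h(y')}f(y')^2
\]
against $P^\kappa(y,y')$. This gives $q_\varnothing\ge0$. For large $M$ we have $t\le2$, so Proposition \ref{prop:certificate} provides a feasible point of the upper program with this value of $t$.
\end{proof}

Propositions \ref{prop:enclosure}, \ref{prop:lower} and \ref{prop:upper} together prove Theorem \ref{thm:enclosure}.

\subsection{Solving the programs}

As coordinates we use $t$, the entries of the $X_D$ on and above the diagonal, and, in the upper program, the $\kappa_\alpha$.

\begin{lemma}\label{lem:ball}
The feasible set of each program contains a Euclidean ball of radius $1/10$ about an explicit integer point.
\end{lemma}

\begin{proof}
Take $t=3M+3$, and let $X_D$ be diagonal with entry $3(M-|y|)$ at $y$. In the upper program take $\kappa_\alpha=2$. Since $P$ is symmetric and stochastic,
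\[
\Lambda_D(u)\ge t\sum_iu(e,i)^2-2\|u\|^2 .
\]
Consider the left side of \eqref{eq:lmi}. A point $y\in s_jB_{D_j}$ receives the coefficient $3(M-|y|+1)$ from $X_{D_j}$, and loses at most $3(M-|y|)$ to $X_D$. A point $(e,i)$ receives $3M+3$ and loses at most $3M$. So the left side is at least $\|u\|^2$.

A perturbation of norm at most $1/10$ changes it by at most $\frac1{10}(2+2\sqrt2)\|u\|^2<\|u\|^2$. The remaining constraints also survive such a perturbation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radius}]
We use the following form of the ellipsoid method \cite[Section 4.3]{GLS88}. Suppose that a compact convex set is given by a membership test for rational points, together with rational concentric balls inside and around it. Then the minimum of a coordinate on the set can be found to within $\vep$. The number of bit operations and membership tests is polynomial in the dimension, the size of the data and $\log(1/\vep)$.

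The data of our programs can be written down in time polynomial in $M$, by Lemma \ref{lem:boundary}. Membership is tested by Gaussian elimination. The inner ball comes from Lemma \ref{lem:ball}, and the outer ball from the bounds in Definition \ref{def:programs}.

For $M=2r,2r+1,\dots$, compute rational numbers $\tilde t^\pm$ within $\vep/8$ of $t_M^\pm$. The interval $[\tilde t^--\vep/8,\ \tilde t^++\vep/8]$ contains $\rho$, by Proposition \ref{prop:enclosure}. Stop as soon as its length is at most $\vep$. This holds once $t_M^+-t_M^-\le\vep/2$, and so the algorithm stops at some $M=O(\log(1/\vep))$. Only the constant factors in these bounds depend on $\mu$.
\end{proof}

\section{Calculating the Lyapunov exponent}\label{sec:lyapunov}

From here on $\mu$ need not be symmetric. We first show how to average exactly any function given by a matrix product along the normal form. Kernel expansion then approximates the logarithm of the norm by such a function.

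\subsection{Exact summation}

Let $T_1,\dots,T_5$ be $d\times d$ matrices, and let $\boldsymbol v_i\in\mathbb C^d$ for $i\in I$. Assume that all entries lie in $2^{-b}\mathbb Z[\sqrt{-1}]$ and have modulus at most $2^b$. If $w$ has normal form $s_{j_1}\cdots s_{j_l}$, put
\begin{equation}\label{eq:phi}
\varphi(w,i)=T_{j_1}\cdots T_{j_l}\boldsymbol v_i .
\end{equation}

\begin{proposition}\label{prop:sum}
The vector $\sum_yP^N(o,y)\varphi(y)$ can be computed exactly in a number of bit operations polynomial in $N$, $d$ and $b$.
\end{proposition}

\begin{proof}
Take $M=r\max\{N,2\}$, and work with power series in $z$ modulo $z^{N+1}$. Let $P_D^{(k)}$ be the matrix on $Y_D$ that keeps the entries of $P$ on those edges of $S_D$ for which $|y\wedge y'|<k$. Put
\[
\mathcal R_D^{(k)}=(1-zP_D^{(k)})^{-1},\qquad
H_D^{(k)}=\mathcal R_D^{(k)}\big|_{B_D\times B_D},\qquad
F_D^{(k)}=(\mathcal R_D^{(k)}\varphi)\big|_{B_D}.
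\]
For $k=0$, the last two are the identity matrix and $\varphi|_{B_D}$.

By Lemma \ref{lem:local},
\[
P_D^{(k+1)}=P_D^{\loc}+\Big(0\oplus\bigoplus_{j\notin D}P_{D_j}^{(k)}\Big).
\]
Here $P_D^{\loc}=P_D^{(1)}$ is supported on $V_D\times V_D$, and the zero block acts on $\{e\}\times I$. With $\mathcal R'=1\oplus\bigoplus_j\mathcal R_{D_j}^{(k)}$, the resolvent identity reads
\[
\mathcal R_D^{(k+1)}=\mathcal R'+z\,\mathcal R'P_D^{\loc}\mathcal R_D^{(k+1)}.
\]
Since $\varphi(s_jy)=T_j\varphi(y)$ on $Y_{D_j}$, the restrictions of $\mathcal R'$ and $\mathcal R'\varphi$ to $V_D$ are
\[
H=1\oplus\bigoplus_jH_{D_j}^{(k)},\qquad
F=(\boldsymbol v_i)_{i\in I}\oplus\bigoplus_jT_jF_{D_j}^{(k)}.
\]
Restricting the resolvent identity to $V_D$ therefore gives
\begin{equation}\label{eq:update}
\begin{aligned}
\mathcal R_D^{(k+1)}\big|_{V_D\times V_D}&=\sum_{l=0}^N(zHP_D^{\loc})^lH,\\
(\mathcal R_D^{(k+1)}\varphi)\big|_{V_D}&=\sum_{l=0}^N(zHP_D^{\loc})^lF .
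\end{aligned}
\end{equation}
As $B_D\subset V_D$, this determines $H_D^{(k+1)}$ and $F_D^{(k+1)}$.

A walk of at most $N$ steps from $o$ stays in $\{|y|\le M\}$. All its edges are thus shallow and satisfy $|y\wedge y'|\le M$. The required vector is therefore the coefficient of $z^N$ in $(\mathcal R_\varnothing^{(M+1)}\varphi)(o)$. We obtain it after $M+1$ rounds of \eqref{eq:update}, with matrices of size $O(N)$.

Each coefficient that occurs is a weighted sum over walks of at most $N$ steps starting in $V_D$. Such walks end at points of length $O(N)$. The coefficient is thus a sum of at most $(2d)^{O(N)}$ products, each of $O(N)$ entries of $P$, the $T_j$ and the $\boldsymbol v_i$. So it has $O(N(1+b+\log d))$ bits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:return}]
Take $d=1$ and $T_j=0$. Take $\boldsymbol v_{i_0}=1$, and $\boldsymbol v_i=0$ for $i\ne i_0$. Then $\varphi=\mathbf 1_o$, and $P^N(o,o)=\mu^{*N}(e)$.
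\end{proof}

\subsection{Kernel expansion}

We pass to the disc model, where
\[
g=\pm\begin{pmatrix}a_g&b_g\\ \overline{b_g}&\overline{a_g}\end{pmatrix},\qquad|a_g|^2-|b_g|^2=1 .
\]
Define
\[
\phi(g)=\log|a_g|,\qquad\xi(g)=\frac{b_g}{a_g},\qquad\eta(g)=\frac{\overline{b_g}}{a_g}.
\]
Both $\xi(g)$ and $\eta(g)$ lie in the open unit disc. Also $\phi(g)=\log\cosh\big(\frac12d_{\mathrm{hyp}}(0,g0)\big)$. Matrix multiplication gives
\begin{align}
\phi(gh)&=\phi(g)+\phi(h)+\log|1+\xi(g)\eta(h)|,\label{eq:kernel}\\
\xi(gh)&=f_h(\xi(g)),\qquad
f_h(\xi)=\frac{b_h+\overline{a_h}\xi}{a_h+\overline{b_h}\xi}=\xi(h)+\frac{\xi}{a_h^2(1+\xi\eta(h))}.\label{eq:mobius}
\end{align}
The kernel $\log(1+\xi\eta)$ in \eqref{eq:kernel} is the one used in \cite{A26-2}. As in that paper, we expand the powers of a M\"obius map in local charts and truncate the coefficient matrix.

\begin{proposition}\label{prop:kernel}
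Suppose that $\Gamma$ has algebraic entries. Given $L\ge4$, one can compute in time polynomial in $L$ a function $\varphi$ of the form \eqref{eq:phi}, with $d,b=O(L)$, and a coordinate row vector $\boldsymbol u$, such that
\[
\big|\Re\big(\boldsymbol u\,\varphi(y)\big)-\phi(\Theta(y))\big|\le C(|y|+1)2^{-L}\qquad(y\in W_0\times I).
\]
\end{proposition}

\begin{proof}
\emph{Blocks.} Fix a finite set of representatives for $W_0\backslash W$ that contains $e$. Write $x=\pi(x)\sigma(x)$, where $\pi(x)\in W_0$ and $\sigma(x)$ is a representative.

Let $y=(w,i)\in W_0\times I$, and let $w_0,\dots,w_l$ be the prefixes of the normal form of $w$. Put $x_n=\tau(\pi(w_n))$ for $n\le l$, and $x_{l+1}=\Theta(y)$. The points $x_n0$ form a quasi-geodesic in the hyperbolic plane, with constants independent of $y$. By the Morse lemma, there is a rational $\theta\in(0,1]$ such that
\[
\phi(hh')\ge\phi(h)+\phi(h')+\log\theta
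\]
whenever $h=x_n^{-1}x_{n'}$ and $h'=x_{n'}^{-1}x_{n''}$ with $n\le n'\le n''$. By \eqref{eq:kernel}, this means that
\begin{equation}\label{eq:transverse}
|1+\xi(h)\eta(h')|\ge\theta .
\end{equation}

Choose $k$, independent of $y$, so that $|a_h|^2\ge64/\theta^2$ for every increment $h=x_n^{-1}x_{n+k}$. Let $p=\lfloor l/k\rfloor$. Put
\[
h_0=e,\qquad h_n=x_{(n-1)k}^{-1}x_{nk}\quad(1\le n\le p),\qquad h_{p+1}=x_{pk}^{-1}x_{l+1}.
\]
Then $\Theta(y)=h_1\cdots h_{p+1}$, and all the blocks $h_n$ lie in a fixed finite set. Each block is determined by its letters and by the value of $\sigma$ at its start, together with $i$ for the last block.

\emph{Local charts.} Let $h,h'$ be consecutive blocks, and write $\xi=\xi(h)+\theta\zeta/4$. For $|\zeta|\le2$, we have $|\xi|\le2$, and \eqref{eq:transverse} gives $|1+\xi\eta(h')|\ge\theta/2$. Define
\begin{align*}
\ell_{h,h'}(\zeta)&=\phi(h')+\log|1+\xi(h)\eta(h')|+\mathrm{Log}\Big(1+\frac{\theta\eta(h')\zeta}{4(1+\xi(h)\eta(h'))}\Big),\\
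\Psi_{h,h'}(\zeta)&=\frac4\theta\big(f_{h'}(\xi)-\xi(h')\big).
\end{align*}
Both functions are holomorphic near $\{|\zeta|\le2\}$, and $|\ell_{h,h'}|\le C$ on this disc. If $h'$ is not the last block, then \eqref{eq:mobius} gives
\[
|\Psi_{h,h'}|\le\frac{16}{\theta^2|a_{h'}|^2}\le\frac14 .
\]
Let $\zeta_0=0$ and $\zeta_n=\Psi_{h_{n-1},h_n}(\zeta_{n-1})$ for $1\le n\le p$. By induction, $\xi(h_1\cdots h_n)=\xi(h_n)+\theta\zeta_n/4$. Hence \eqref{eq:kernel} yields
\begin{equation}\label{eq:telescoping}
\phi(\Theta(y))=\Re\sum_{n=1}^{p+1}\ell_{h_{n-1},h_n}(\zeta_{n-1}).
\end{equation}

\emph{Truncation.} Expand
\[
\Psi_{h,h'}(\zeta)^s=\sum_{j\ge0}\beta_{s,j}\zeta^j,\qquad
\ell_{h,h'}(\zeta)=\sum_{j\ge0}c_j\zeta^j .
\]
Cauchy's estimate gives $|\beta_{s,j}|\le4^{-s}2^{-j}$ and $|c_j|\le C2^{-j}$. We keep the coefficients with $s,j\le L$, and round them to Gaussian dyadic numbers with $O(L)$ bits and error at most $4^{-L}$. The row $s=0$ is kept exact. This takes polynomial time, because the coefficients come from a fixed finite list of algebraic numbers and their logarithms by multiplying truncated power series.

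Start with the vector $\nu_0=(1,0,\dots,0)\in\mathbb C^{L+1}$. Obtain $\nu_n$ from $\nu_{n-1}$ by applying the rounded matrix $(\beta_{s,j})$ of the pair $(h_{n-1},h_n)$. Let $e_n=\max_{s\le L}|(\nu_n)_s-\zeta_n^s|$. Since $|\zeta_n|\le1$,
\[
e_{n+1}\le\tfrac12e_n+2^{-L}+(L+1)4^{-L}(1+e_n)\le\tfrac9{16}e_n+2\cdot2^{-L}.
\]
Thus $e_n\le5\cdot2^{-L}$ for all $n$. Pairing $\nu_{n-1}$ with the rounded $(c_j)$ therefore approximates the $n$-th term of \eqref{eq:telescoping} to within $C2^{-L}$.

\emph{Matrices.} This calculation can be carried out while reading the normal form from left to right. We remember the previous block, the letters of the unfinished block, and the value of $\sigma$ at its start. These data range over a finite set that does not depend on $L$. We also keep a register in $\mathbb C^{L+2}$, holding $\nu_n$ and the running sum, which is updated linearly whenever a block is completed.

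Use one copy of $\mathbb C^{L+2}$ for each value of the remembered data, and regard their direct sum as a space of row vectors. Reading the letter $j$ is then right multiplication by a matrix $T_j$; transitions that never occur are set to zero. The initial register is a coordinate vector $\boldsymbol u$. Adding the last term of \eqref{eq:telescoping} and reading off the sum is a linear functional $\boldsymbol v_i$. The resulting $\varphi$ has the stated properties.
\end{proof}

\subsection{Cutting off the time}

\begin{lemma}\label{lem:time}
If the support of $\mu$ generates a non-elementary group, then
\[
\big|\mathbb E\phi(Z_{N+1})-\mathbb E\phi(Z_N)-\lambda\big|\le Ce^{-cN}.
\]
\end{lemma}

\begin{proof}
The row vectors $(1,\xi)$ with $|\xi|=1$ represent the real projective line. Right multiplication by $g$ acts on it by $f_g$, and multiplies the norm by $|a_g+\overline{b_g}\xi|$. Put
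\[
\psi(\xi)=\sum_g\mu(g)\log|a_g+\overline{b_g}\xi| .
\]
The measure $\mu$ is strongly irreducible and proximal. Le Page's theorem \cite{LP82} (see also \cite[Chapter V]{BL85}) then states that, for H\"older $\psi$, the average $\mathbb E\psi(f_{Z_N}(\xi))$ converges uniformly and exponentially fast to the integral of $\psi$ against the unique stationary measure. For our $\psi$ this integral is $\lambda$, by Furstenberg's formula.

The mean of $\log|a_g+\overline{b_g}\xi|$ over the unit circle is $\phi(g)$, since $|b_g|<|a_g|$. By the cocycle identity, $\mathbb E\phi(Z_{N+1})-\mathbb E\phi(Z_N)$ is therefore the mean of $\mathbb E\psi(f_{Z_N}(\xi))$ over the circle. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lyapunov}]
Choose $N=O(\log(1/\vep))$ so that the error in Lemma \ref{lem:time} is less than $\vep/3$. We have
\[
\mathbb E\phi(Z_N)=\sum_yP^N(o,y)\phi(\Theta(y)),
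\]
and only points with $|y|\le rN$ contribute. Choose $L=O(\log(N/\vep))$ so that the error in Proposition \ref{prop:kernel} is less than $\vep/3$ for $|y|\le r(N+1)$. Proposition \ref{prop:sum} then computes both $\mathbb E\phi(Z_N)$ and $\mathbb E\phi(Z_{N+1})$ to within $\vep/3$, in time polynomial in $N$ and $L$. Their difference approximates $\lambda$ to within $\vep$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
By Selberg's lemma, $\Gamma$ and $W$ have finite-index subgroups that are fundamental groups of closed orientable surfaces, of genera $g,g'\ge2$. Cyclic covers of degrees $g'-1$ and $g-1$, respectively, have the same Euler characteristic and so are homeomorphic. This gives an isomorphism $\tau$ from a finite-index subgroup $W_0\subset W$ onto a finite-index subgroup of $\Gamma$.

Let $(\gamma_i)_{i\in I}$ represent the cosets in $\tau(W_0)\backslash\Gamma$, with $\gamma_{i_0}=e$. Then $\Theta$ is a bijection. It is a quasi-isometry because both subgroups have finite index. Define
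\[
P\big((w,i),(w',i')\big)=
\begin{cases}
\mu\big(\gamma_i^{-1}\tau(w^{-1}w')\gamma_{i'}\big)&\text{if }w^{-1}w'\in W_0,\\
0&\text{otherwise.}
\end{cases}
\]
This matrix is $W$-invariant and stochastic, and it satisfies (2). Property (3) holds because $\mu$ is finitely supported.

The data $W_0$, $\tau$ and $(\gamma_i)$ depend only on $\Gamma$. Once they are fixed, $P$ and $r$ are computed from $\mu$ by rewriting each $\gamma_ig$, for $g$ in the support, in the form $\tau(u)\gamma_{i'}$. This is done one generator at a time, using a finite table.
\end{proof}

\end{document}
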